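\documentstyle[preprint,prb,aps]{revtex}
\tighten
\begin{document}
\draft

\title{Exact spreading and survival laws for incoherent excitons among
aperiodically arranged traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

The long-time dynamics of an incoherent exciton on a chain with
aperiodically placed traps is determined rigorously, for every trapping
rate. In the Thue-Morse lattice the surviving excitons diffuse normally
and their number decays exponentially; the diffusion coefficient, the
decay rate and the amplitude are found in closed form. In the Fibonacci
lattice they are subdiffusive, however weak the traps, and the averaged
survival probability carries a power-law prefactor. Both exponents are
computed exactly. The key observation is that the ratio of neighboring
ground-state amplitudes evolves under a circle map with one break point.
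This fixes the decay rate for Sturmian arrangements of any irrational
concentration. It also shows that, for almost every concentration, the
survivors spread more slowly than any power of time.

\end{abstract}

\narrowtext

\section{Introduction}

The way in which diffusing excitations disappear at traps depends
strongly on how the traps are arranged. On a chain, periodic traps give
exponential decay and leave the survivors diffusing normally, whereas
random traps give an averaged survival probability whose logarithm is of
order $-t^{1/3}$.\cite{DV} Deterministic aperiodic arrangements were
examined by Dom\'{\i}nguez-Adame, Maci\'a and S\'anchez,\cite{DMS} who
integrated the master equation numerically for one trapping rate $G$,
about a thousand sites and up to $250$ hopping times. They found that in
Thue-Morse and Fibonacci lattices the survival probability fits
$\exp(-cGt)$, $c$ being the trap concentration. They also concluded that
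the Thue-Morse lattice is equivalent to the alternating one, and that
motion in the Fibonacci lattice comes to resemble that in a periodic
approximant as time grows.

Later work on a neighboring problem points the same way. For walks
without traps, Igl\'oi, Turban and Rieger\cite{ITR} showed that
Thue-Morse and Fibonacci modulations of the hopping rates leave
diffusion normal, in line with Luck's criterion for sequences with
bounded fluctuations.\cite{Luck}

The trapping problem is governed by the bottom of the spectrum of a
tight-binding Hamiltonian, about which much is known. Thue-Morse chains
have extended states.\cite{TM} For the Fibonacci chain, Kohmoto and Oono
related the scaling of the band edge to a two-cycle of the trace map,
and Kohmoto, Sutherland and Tang analyzed the self-similar wave function
there.\cite{KO} Damanik, Gorodetski and Yessen\cite{DGY} expressed
spectral and quantum transport exponents rigorously through the trace
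map, at all couplings. Recent studies deal with Sturmian potentials of
typical frequency,\cite{CQ} and exact multifractal spectra are known for
special states of hopping models.\cite{Mace} Survival, however, involves
the sum of the amplitudes, and is not determined by the density of
states or by quantum transport exponents. We know of no earlier
determination of its asymptotics, or of the spreading of the survivors,
in these lattices.

The present work has two aims. The first is to solve the two aperiodic
lattices of Ref.~\onlinecite{DMS} at long times, for every $G>0$. We find
that neither decays at the rate $cG$, and that the Fibonacci lattice has
different exponents from every periodic one. The second is to go beyond
self-similar lattices, to Sturmian arrangements of arbitrary irrational
concentration, where the spreading turns out to depend on the continued
fraction of $c$.

Our main device is an exact description of the ground state by a circle
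map with a break. Such maps have their own renormalization theory, which
is connected with trace coordinates,\cite{KV} and our result for typical
$c$ parallels the theorem of Khanin and Koci\'c that their invariant
measures typically have dimension zero.\cite{KK} To pass from the ground
state to the dynamics we adapt the resistance method for heat
kernels.\cite{BCK}

Section II defines the model. Section III states the results and then
proves them. Section IV compares them with the numerical picture and
discusses their meaning.

\section{Model}

We take the hopping rate as the unit of inverse time. On the infinite
chain, the probability $P_k(t)$ of finding the exciton at site $k$ obeys
\begin{equation}
{dP_k\over dt}=-(HP)_k,\qquad (HP)_k=(2+G_k)P_k-P_{k+1}-P_{k-1},
\end{equation}
with $P_k(0)=\delta_{kk_0}$. Here $G_k=0$ at sites of type $A$ and
$G_k=G>0$ at sites of type $B$. The observables are
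\begin{equation}
n(t)=\sum_kP_k(t),\qquad R^2(t)=\sum_k(k-k_0)^2P_k(t),\qquad
\sigma^2(t)={R^2(t)\over n(t)} .
\end{equation}
Thus $n$ is the survival probability and $\sigma^2$ is the mean square
displacement of the survivors. It is convenient to put
\begin{equation}
\kappa=\sqrt{G^2+4},\qquad \rho=(\kappa+G)/2>1,
\end{equation}
so that $\rho-1/\rho=G$ and $\rho+1/\rho=\kappa$.

The Thue-Morse lattice (TML) is generated by $A\to AB$, $B\to BA$. We
shall only use that it is a concatenation of the octets $ABBABAAB$ and
$BAABABBA$. The Sturmian lattice of irrational concentration $c\in(0,1)$
and phase $\theta$ is
\begin{equation}
G_k=G\left(\lfloor(k+1)c+\theta\rfloor-\lfloor kc+\theta\rfloor\right).
\label{sturm}
\end{equation}
The Fibonacci lattice (FL) has $c=\phi^{-2}$, with $\phi=(1+\sqrt5)/2$.
For $\theta=0$ and $k\ge1$ it reads $ABAABABA\ldots$. We write
$\bar n(t)$ for the average of $n(t)$ over $\theta\in[0,1)$. By
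equidistribution this is also the average over the initial site, that
is, the response to uniform illumination.

Let $c=[0;a_1,a_2,\ldots]$ have convergents $p_l/q_l$, so that
$q_{l+1}=a_{l+1}q_l+q_{l-1}$. We recall that
$q_lc-p_l=(-1)^l\delta_l$ with $1/(2q_{l+1})<\delta_l<1/q_{l+1}$. For
$0<k<q_{l+1}$, the distance from $kc$ to the integers is at least
$\delta_l$, with equality only at $k=q_l$.\cite{Khinchin} The number $c$
is of {\em bounded type} if the $a_l$ are bounded. It is {\em noble} if
$a_l=1$ for all large $l$, as in the FL.

Below, $C$ denotes a large constant that may change from line to line,
and $f\asymp g$ means $1/C\le f/g\le C$. Constants depend only on $G$,
except that they may also depend on $c$ when $c$ is assumed to be of
bounded type. They never depend on $t$, $l$, $\theta$ or the sites. Both
$t$ and $l$ are taken large.

\section{Analytical results and discussions}

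The following three statements hold for every $G>0$.

{\em Result 1 (Thue-Morse).} In the TML, up to relative errors
$O(t^{-1/3})$,
\begin{equation}
\sigma^2(t)\simeq2Dt,\quad D={32\over\kappa^3(\kappa+2)};\qquad
n(t)\simeq\psi_{k_0}{\kappa+2\over\kappa^2}\,e^{-\lambda t},\quad
\lambda=1-{1\over\rho}.
\label{resTM}
\end{equation}
Here $\psi=(1,1/\rho,1/\rho,1)$ on each half-octet $ABBA$ and
$\psi=(1,\rho,\rho,1)$ on each half-octet $BAAB$.

{\em Result 2 (Fibonacci).} In the FL, and for every noble $c$,
\begin{equation}
\sigma^2(t)\asymp t^{2/d_w},\qquad
\bar n(t)\asymp t^{-\zeta}e^{-\lambda t},
\label{resF}
\end{equation}
where $\lambda$ is given by Result 3(a). The first law holds for every
phase and initial site. The exponents are
\begin{equation}
d_w={\ln\mu\over2\ln\phi}>2,\qquad
\zeta={\ln(\phi^2\mu/\nu^2)\over\ln\mu}>0,
\label{expo}
\end{equation}
with
\begin{equation}
s={3+\sqrt{25+4G^2}\over2},\quad
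\mu={2s-1+\sqrt{(2s-1)^2-4}\over2},\quad \nu=\sqrt{s+1}+\sqrt s .
\label{smunu}
\end{equation}

{\em Result 3 (any irrational concentration).}

(a) The rate $\lambda=-\lim t^{-1}\ln n(t)$ exists. It is the unique $E$
for which the map
\begin{equation}
F_E(y)={1\over G}\left(\rho-2+E+{1\over\rho-Gy}\right),\qquad 0\le y\le1,
\label{circle}
\end{equation}
extended by $F_E(y+1)=F_E(y)+1$, has rotation number
$\lim_{m\to\infty}F_E^m(0)/m=c$. It satisfies
$cG-(\kappa-2)\le\lambda<cG$.

(b) If $c$ is of bounded type, then
$t^\eta\le\sigma^2(t)\le t^{1-\eta}$ for some $\eta>0$ and all large $t$.

(c) For Lebesgue almost every $c$, $\sigma^2(t)=O(t^\eta)$ for every
$\eta>0$, uniformly in $\theta$ and $k_0$.

The multiplier $\mu$ is the known one of the trace-map
two-cycle,\cite{KO,DGY} and $1/d_w$ is the band-edge index of Kohmoto
and Oono. What Result 2 adds is the proof that this index governs the
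spreading from every site, to within constant factors, and the survival
law with its second exponent $\zeta$.

\subsection{Elimination of the traps}

Suppose that $H\psi=\lambda\psi$ has a positive solution with
$1/\rho\le\psi_{k+1}/\psi_k\le\rho$. Let $X_t$ be the walk without traps
that jumps from $k$ to $k\pm1$ at rate $\psi_{k\pm1}/\psi_k$. Its
generator ${\cal L}=\psi^{-1}(\lambda-H)\psi$ acts as
\begin{equation}
\psi_k^2({\cal L}g)_k=\psi_k\psi_{k+1}(g_{k+1}-g_k)
-\psi_{k-1}\psi_k(g_k-g_{k-1}).
\label{gen}
\end{equation}
It is bounded, self-adjoint and nonpositive for the weights $\psi_k^2$.
Write ${\bf P}_j$ and ${\bf E}_j$ for probability and expectation when
$X_0=j$. The kernel $K_t(j,k)={\bf P}_j(X_t=k)/\psi_k^2$ is symmetric,
and
\begin{equation}
P_k(t)=e^{-\lambda t}\psi_{k_0}\psi_kK_t(k_0,k),\qquad
n(t)=e^{-\lambda t}\,{\bf E}_{k_0}[\psi_{k_0}/\psi_{X_t}].
\label{doob}
\end{equation}
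For an interval $I$ of sites put $Z_r(I)=\sum_{k\in I}\psi_k^r$. We need
some general bounds on $K_t$ in terms of these sums.

The spectral theorem and $Ee^{-2Et}\le e^{-Et}/t$ for $E\ge0$ give
\begin{equation}
\sum_k\psi_k\psi_{k+1}[K_t(j,k+1)-K_t(j,k)]^2\le K_t(j,j)/t .
\label{energy}
\end{equation}
The sum of $1/(\psi_k\psi_{k+1})$ over the bonds inside $I$ is at most
$Z_{-2}(I)$. Hence, by the Cauchy-Schwarz inequality,
\begin{equation}
|K_t(j,k)-K_t(j,j)|^2\le Z_{-2}(I)K_t(j,j)/t\qquad(j,k\in I).
\label{holder}
\end{equation}
Since probability is conserved, some $k\in I$ has $K_t(j,k)\le1/Z_2(I)$.
Using this $k$ in (\ref{holder}), with $\sqrt{ab}\le(a+b)/2$, we obtain
\begin{equation}
K_t(j,j)\le2/Z_2(I)+Z_{-2}(I)/t\qquad(j\in I).
\label{diag}
\end{equation}

Suppose next that $Z_2(I)Z_{-2}(I')\ge T$ for all adjacent intervals
$I,I'$ of $L$ sites, in either order. Then, for $\varepsilon>0$ and
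$i=0,1,\ldots$,
\begin{equation}
{\bf P}_j(|X_t-j|>2iL)\le e^{\varepsilon t}(1+\varepsilon T/\rho)^{-i}.
\label{tail}
\end{equation}
To see this, solve ${\cal L}g=\varepsilon g$ with $g_j=g_{j+1}=1$. For
$k>j$, Eq.~(\ref{gen}) gives
\[
\psi_k\psi_{k+1}(g_{k+1}-g_k)=\varepsilon\sum_{j<m\le k}\psi_m^2g_m ,
\]
so $g$ increases. Take $I=[a,a+L)$ with $a>j$, and let $I'$ be the next
interval. Keeping only $m\in I$ and summing the increments over $k\in I'$
yields $g_{a+2L}\ge(1+\varepsilon T/\rho)g_a$. The same holds on the
left. Finally ${\bf E}_jg_{X_t}=e^{\varepsilon t}$, because the jump
rates are bounded and $g$ grows at most exponentially. Markov's
inequality gives (\ref{tail}).

\subsection{Thue-Morse lattice}

Substitution shows that the $\psi$ of Result 1 solves
$H\psi=(1-1/\rho)\psi$. The half-octets can be checked separately,
since $\psi=1$ at both ends of each. The averages over either octet are
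\[
\langle\psi\rangle={\kappa+2\over4},\qquad
\langle\psi^2\rangle={\kappa^2\over4},\qquad
\left\langle{1\over\psi_k\psi_{k+1}}\right\rangle
={\kappa(\kappa+2)\over8}.
\]
The product of the last two is $1/D$, as in the familiar formula for
periodic chains.\cite{Derrida}

Put $K_k=K_t(k_0,k)$ and use intervals of $\lceil\sqrt t\,\rceil$ sites.
As $\psi\asymp1$, Eqs.~(\ref{energy}), (\ref{diag}) and (\ref{tail}),
with $\varepsilon=1/t$, give
\[
\sum_k(K_{k+1}-K_k)^2\le Ct^{-3/2},\qquad
{\bf P}_{k_0}(|X_t-k_0|>r)\le Ce^{-r/(C\sqrt t)}.
\]
Apply the first bound and Cauchy-Schwarz for $|k-k_0|\le\sqrt t\ln^2t$,
and the second bound elsewhere. For $m=0,2$ this gives
$\sum_k(k-k_0)^m|K_{k+1}-K_k|=O(t^{m/2-1/3})$. The sequence
$\psi_k-\psi_k^2\langle\psi\rangle/\langle\psi^2\rangle$ sums to zero on
each octet, so its partial sums are bounded. Summation by parts then
yields
\begin{equation}
\sum_k(k-k_0)^m\psi_kK_k={\langle\psi\rangle\over\langle\psi^2\rangle}
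{\bf E}_{k_0}(X_t-k_0)^m+O(t^{m/2-1/3}).
\label{parts}
\end{equation}

Now solve ${\cal L}g=1$ with $g_{k_0}=g_{k_0+1}=0$. By (\ref{gen}),
$\psi_k\psi_{k+1}(g_{k+1}-g_k)=\langle\psi^2\rangle(k-k_0)+O(1)$.
Summing octet by octet, $g_k=(k-k_0)^2/(2D)+O(1+|k-k_0|)$. Since
${\bf E}_{k_0}g_{X_t}=t$, we have
${\bf E}_{k_0}(X_t-k_0)^2=2Dt+O(\sqrt t)$. Together with (\ref{doob})
and (\ref{parts}), this proves Result 1.

\subsection{Ground state of a Sturmian lattice}

We use two classical theorems.\cite{Herman} Denjoy's theorem says that
an orientation-preserving, piecewise $C^1$ circle homeomorphism with
irrational rotation number is conjugate to the rotation, provided the
logarithm of its derivative has bounded variation. The Denjoy-Koksma
inequality says that, for a function $u$ of bounded variation on the
circle and every $\theta$,
\[
\Big|\sum_{j=0}^{q_l-1}u(\theta+jc)-q_l\int_0^1u\,\Big|\le{\rm Var}\,u .
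\]

Because $\rho-1/\rho=G$, the increasing function (\ref{circle}) satisfies
$F_E(1)=F_E(0)+1$. It therefore defines a circle homeomorphism, with
derivative $(\rho-Gy)^{-2}$ and a single break at $y=0$. Its rotation
number is continuous in $E$ and grows by one when $E$ grows by $G$. We
can thus choose $E=\lambda$ so that it equals $c$. By Denjoy's theorem
there is an increasing homeomorphism $Y$ of the line with $Y(0)=0$,
$Y(\theta+1)=Y(\theta)+1$ and $F_\lambda(Y(\theta))=Y(\theta+c)$.

Let $h$ be the function of period one that equals $\rho-GY(\theta)$ on
$[0,1)$, where it decreases from $\rho$ to $1/\rho$. The conjugacy
becomes
\begin{equation}
h(\theta+c)+1/h(\theta)=2-\lambda+G\lfloor\theta+c\rfloor,
\qquad0\le\theta<1 .
\label{riccati}
\end{equation}
Comparison with (\ref{sturm}) shows that
\begin{equation}
\psi_0=1,\qquad\psi_k/\psi_{k-1}=h(\theta+kc)
\label{psi}
\end{equation}
defines a positive solution of $H\psi=\lambda\psi$, of the kind required
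in Sec.~III\,A.

The variation of $\ln h$ on the circle is $4\ln\rho$. Except at finitely
many points per period, the derivative of $F_\lambda^{q_l}$ at $Y(\theta)$
is $\prod_{j=0}^{q_l-1}h(\theta+jc)^{-2}$, and this derivative has mean
one. The Denjoy-Koksma inequality allows this for all $l$ only if
$\int_0^1\ln h=0$. The same inequality then gives, for all $k$ and
$\theta$,
\begin{equation}
\rho^{-4}\le\psi_{k+q_l}/\psi_k\le\rho^4 .
\label{DK}
\end{equation}

By equidistribution,
$|\ln(\psi_k/\psi_{k_0})|\le\varepsilon|k-k_0|+{\rm const}$ for each
$\varepsilon>0$. Moreover, $|X_t-k_0|$ is dominated by a Poisson variable
of mean $2\rho t$. Equation (\ref{doob}) therefore gives
$n(t)=e^{-\lambda t+o(t)}$, which also shows that $\lambda$ is unique.
Integrating (\ref{riccati}),
\begin{equation}
\lambda=cG-\int_0^1(h+1/h-2)\,d\theta .
\end{equation}
The integrand lies in $[0,\kappa-2]$ and vanishes at only one point.
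This proves Result 3(a).

Call any $q_l$ consecutive sites an {\em $l$-block}. We claim that
{\em the values of $\psi$ on any two $l$-blocks, of any phases, agree up
to a permutation, a common factor, and individual factors between $1/C$
and $C$}. By shifting the phases $\theta,\theta'$ we may take both blocks
to be $[0,q_l)$. Choose $0\le j<q_l$ with $\theta+jc$ within $2/q_l$ of
$\theta'$ on the circle. The short arcs joining $\theta'+kc$ to
$\theta+(j+k)c$, for $1\le k\le q_l$, are translates of each other by
more than $1/(2q_l)$. They therefore cover no point more than five times,
so that
\[
|\ln\psi_k(\theta')-\ln[\psi_{j+k}(\theta)/\psi_j(\theta)]|
\le5\,{\rm Var}\ln h\qquad(0\le k<q_l).
\]
Reducing $j+k$ modulo $q_l$ by means of (\ref{DK}) proves the claim.

In particular, the quantities
\begin{equation}
T_l=Z_2(I)Z_{-2}(I),\qquad\Pi_l={Z_1(I)^2\over q_lZ_2(I)},\qquad
\Omega_l={\max_I\psi\over\min_I\psi}
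\end{equation}
depend on the $l$-block $I$ only through bounded factors. We fix them by
taking $I=[0,q_l)$ and $\theta=0$. Then $T_l$ and $\Omega_l$ are
nondecreasing, $T_l\ge q_l^2$ and $T_l\ge\Omega_l^2$. By (\ref{DK}), the
tail bound (\ref{tail}) holds with $L=q_l$ and $T=T_l/C$.

\subsection{From the ground state to the dynamics}

Let $c$ be of bounded type and $T_l\le t<T_{l+1}$. Put $L=q_l$ and
$z_r(j)=Z_r([j,j+L))$. We show that
\begin{equation}
\sigma^2(t)\asymp q_l^2,\qquad
n(t)\asymp e^{-\lambda t}\psi_{k_0}{z_1(k_0)\over z_2(k_0)},\qquad
\bar n(t)\asymp e^{-\lambda t}\,\Pi_l .
\label{dyn}
\end{equation}

For $r=1,\pm2$, Eq.~(\ref{DK}) gives $z_r(j)\le C^{1+|j-k|/L}z_r(k)$.
Since $2q_l\le q_{l+2}\le Cq_l$, it also gives
\begin{equation}
1+\rho^{-8}\le{Z_r([j,j+q_{l+2}))\over Z_r([j,j+q_l))}\le C .
\label{doubling}
\end{equation}
In particular $t\asymp T_l\asymp z_2(j)z_{-2}(j)$.

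We begin with the upper bounds. Taking $\varepsilon$ to be a large
multiple of $1/T_l$ in (\ref{tail}) shows that
${\bf E}_j\exp(\gamma|X_{t/2}-j|/L)\le C_\gamma$ for every $\gamma>0$.
By (\ref{diag}),
\[
K_{t/2}(j,i)\le[K_{t/2}(j,j)K_{t/2}(i,i)]^{1/2}\le C^{1+|i-j|/L}/z_2(j).
\]
These two bounds imply
$\sum_ie^{2\gamma|i-j|/L}K_{t/2}(j,i)^2\psi_i^2\le C_\gamma/z_2(j)$.
Applying Cauchy-Schwarz to
$K_t(k_0,k)=\sum_iK_{t/2}(k_0,i)K_{t/2}(k,i)\psi_i^2$, we find
\[
K_t(k_0,k)\le C_\gamma\,e^{-\gamma|k-k_0|/L}[z_2(k_0)z_2(k)]^{-1/2}.
\]
Fix a large $\gamma$ and sum block by block. For $m=0,2$,
\begin{equation}
\sum_k(k-k_0)^m\psi_kK_t(k_0,k)\le CL^mz_1(k_0)/z_2(k_0).
\label{upper}
\end{equation}

For the lower bounds, note that $X_{t/2}$ stays within $CL$ of $k_0$
with probability at least $1/2$. By Cauchy-Schwarz,
\[
K_t(k_0,k_0)=\sum_iK_{t/2}(k_0,i)^2\psi_i^2\ge1/[Cz_2(k_0)],
\]
and hence $tK_t(k_0,k_0)\ge z_{-2}(k_0)/C$. By the left inequality in
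(\ref{doubling}) there is a fixed integer $N$ such that
$J=[k_0,k_0+2q_{l-N})$ has $Z_{-2}(J)\le tK_t(k_0,k_0)/4$. Then
(\ref{holder}) gives $K_t(k_0,k)\ge K_t(k_0,k_0)/2$ throughout $J$. On the
right half of $J$ we have $k-k_0\asymp L$. The sum of $\psi_k$ over that
half is at least $z_1(k_0)/C$, by (\ref{DK}) and (\ref{doubling}). Thus
(\ref{upper}) also holds in reverse, with $1/C$ in place of $C$.

With (\ref{doob}) this proves the first two relations in (\ref{dyn}).
Averaging the second over $k_0\in[0,q_l)$, and then over $\theta$, gives
the third.

\subsection{A reflection identity}

In this subsection $c$ is any irrational and $\theta=0$. The
approximation property of the convergents gives
$\lfloor(q_l\pm k)c\rfloor=p_l+\lfloor\pm kc\rfloor$, for $0<k<q_{l+1}$
with the upper sign and $0<k<q_l$ with the lower one. Hence
\begin{equation}
G_{q_l+k}=G_k\quad(1\le k\le q_{l+1}-2),\qquad
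G_{q_l-1-k}=G_k\quad(1\le k\le q_l-2).
\label{words}
\end{equation}
From the sign of $q_lc-p_l$, the sites $q_l-1,q_l$ carry $AB$ for odd $l$
and $BA$ for even $l$. Put $\rho_l=\rho$ for odd $l$ and $\rho_l=1/\rho$
for even $l$. By (\ref{riccati}), $\psi_1=2-\lambda-1/\rho$, so
\begin{equation}
2+G_{q_l-1}-\lambda=\psi_1+1/\rho_l,\qquad
2+G_{q_l}-\lambda=\psi_1+\rho_l .
\label{ends}
\end{equation}

Let $M_l$ be the unimodular transfer matrix that takes $(v_1,v_0)$ to
$(v_{q_l+1},v_{q_l})$ for solutions of $Hv=Ev$, and let
$x_l={\rm tr}\,M_l$. Unless otherwise stated, $E=\lambda$. We claim that
\begin{equation}
\psi_{q_l+k}+\rho_l\,\psi_{q_l-1-k}=x_l\,\psi_k\qquad(0\le k<q_l).
\label{reflect}
\end{equation}
By (\ref{words}) there is a solution $v$ with $v_k=\psi_{q_l-1-k}$ for
$0\le k<q_l$. It has $v_{q_l-2}=\psi_1$ and $v_{q_l-1}=1$. Two more
steps, using (\ref{ends}), give $v_{q_l}=1/\rho_l$ and
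$v_{q_l+1}=\psi_1/\rho_l$. Thus $M_l^{-1}(\psi_1,\psi_0)=\rho_l(v_1,v_0)$,
and the identity $M_l+M_l^{-1}=x_l$ gives (\ref{reflect}) for $k=0,1$.
All three sequences in (\ref{reflect}) satisfy the same recurrence at
$1\le k\le q_l-2$, which proves the claim.

For odd $l$ we also have
\begin{equation}
x_l>\kappa .
\label{hyper}
\end{equation}
Indeed, the constant Wronskian $\psi_kv_{k+1}-\psi_{k+1}v_k$, evaluated
at $k=q_l-1$, is $\psi_{q_l-1}/\rho-\psi_{q_l}<0$. So $v_k/\psi_k$
decreases, from $\psi_{q_l-1}$ at $k=0$ to $1/\psi_{q_l-1}$ at $k=q_l-1$.
Hence $\psi_{q_l-1}>1$, and
$x_l=\psi_{q_l}+\rho\psi_{q_l-1}>\kappa\psi_{q_l-1}>\kappa$.

Finally, by (\ref{words}) every solution coincides on $[0,q_l+q_{l+1})$
with a solution for a lattice of period $q_l$. Whenever both sites
$k\pm mq_l$ lie in this interval, every solution $v$ therefore obeys
\begin{equation}
v_{k-mq_l}+v_{k+mq_l}=({\rm tr}\,M_l^m)\,v_k .
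\label{floquet}
\end{equation}

\subsection{Fibonacci lattice}

Let $c$ be noble. For large $l$ we have $q_{l+1}=q_l+q_{l-1}$ and, by
(\ref{words}), $M_{l+1}=M_{l-1}M_l$ at every energy. Consequently
\begin{equation}
M_{l+1}+M_{l-2}^{-1}=x_lM_{l-1},\qquad x_{l+1}+x_{l-2}=x_lx_{l-1}.
\label{trace}
\end{equation}
This is the usual trace map. Its invariant has, for every Sturmian
lattice, the value\cite{BIST}
\begin{equation}
x_{l+1}^2+x_l^2+x_{l-1}^2-x_{l+1}x_lx_{l-1}=G^2+4 .
\label{inv}
\end{equation}

We first show that the traces converge exponentially to a two-cycle.
Equations (\ref{reflect}) and (\ref{DK}) give $x_l\asymp1$. By
(\ref{trace}), $x_l^2-1=(x_{l+2}+x_lx_{l-2})/x_{l-1}$, so
$x_l\ge1+\eta$ for some $\eta>0$. Subtracting two consecutive trace
relations shows that the bounded sequence $\Delta_l=x_{l+1}-x_{l-1}$ obeys
\[
(1+x_l)\Delta_l=\Delta_{l+1}+\Delta_{l-1}.
\]
Thus $\sup_{j\ge l}|\Delta_j|$ shrinks at least by the factor
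$2/(2+\eta)$ at each step. The even and odd traces therefore converge
exponentially, to limits $x$ and $x'$. By (\ref{trace}), $x+x'=xx'$.
Calling this positive number $s$, Eq.~(\ref{inv}) becomes
$s(s-3)=\kappa^2$. This is the $s>4$ of (\ref{smunu}).

Next we find recurrences for the three sums that enter (\ref{dyn}). The
solution with $v_k=0$ and $v_{k+1}=1$ takes at $k+q_l$ the value
\begin{equation}
d_l(k)=\psi_k\psi_{k+q_l}\sum_{j=k}^{k+q_l-1}{1\over\psi_j\psi_{j+1}}
\asymp\psi_k^2\,Z_{-2}([0,q_l))\qquad(0\le k\le q_l).
\label{dirichlet}
\end{equation}

(i) Let $U_l=-dx_l/dE$ at $E=\lambda$. Differentiate the product $M_l$
factor by factor. The cyclic property of the trace and (\ref{words}) give
$U_l=\sum_{k=1}^{q_l}d_l(k)\asymp T_l$. Differentiating (\ref{trace}),
\[
U_{l+1}=x_{l-1}U_l+x_lU_{l-1}-U_{l-2}.
\]

(ii) Let $V_l=d_l(0)\asymp Z_{-2}([0,q_l))$. This is the lower left entry
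of $M_l$, which changes sign under inversion. By (\ref{trace}),
\[
V_{l+1}=x_lV_{l-1}+V_{l-2}.
\]

(iii) Let $S_l=Z_1([0,q_l))$. Summing (\ref{reflect}) over
$0\le k<q_{l-1}$ gives $S_{l+1}-S_l+\rho_l(S_l-S_{l-2})=x_lS_{l-1}$, or
\[
S_{l+1}=(1-\rho_l)S_l+x_lS_{l-1}+\rho_lS_{l-2}.
\]

All three have the form $y_{l+1}=\alpha_ly_l+x_ly_{l-1}+\beta_ly_{l-2}$,
with $\beta_l\neq0$. The coefficients converge exponentially, to
$(\alpha,x,\beta)$ for even $l$ and $(\alpha',x',\beta')$ for odd $l$. The
limiting recurrence has a nonzero solution with $y_{l+2}=zy_l$ precisely
when
\[
z(z-x)(z-x')=(\alpha z+\beta)(\alpha'z+\beta').
\]
The left side is $z^3-sz^2+sz$. The right side is $sz^2-sz+1$ in case
(i), $1$ in case (ii), and $(2-\kappa)(z^2-z)+1$ in case (iii). In each
case the equation factors as $(z-1)(z^2-wz+1)=0$, with
\[
w=2s-1,\qquad w=s-1,\qquad w=s+1-\kappa,
\]
respectively. All three values exceed $2$, the last because
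$(s-1)^2-\kappa^2=s+1>0$. Call the largest roots $\mu$, $\xi$ and
$\Lambda$.

We now use the discrete Levinson theorem.\cite{BL} It concerns a linear
recursion whose invertible matrices converge with summable errors. If the
limit has eigenvalues $z_i$ of distinct nonzero moduli, with eigenvectors
${\bf e}_i$, the recursion has a basis of solutions
$z_i^m[{\bf e}_i+o(1)]$. Applied to the two-step form of our recurrences,
it shows that every unbounded solution grows in norm like a power of the
largest root. By (\ref{doubling}), $U_l$, $V_l$ and $S_l$ tend to infinity
and have comparable consecutive terms. Hence
\begin{equation}
T_l\asymp\mu^{l/2},\qquad V_l\asymp\xi^{l/2},\qquad
S_l\asymp\Lambda^{l/2}.
\end{equation}

We have $\xi^{\pm1/2}=(\sqrt{s+1}\pm\sqrt{s-3})/2$ and
$\nu^{\pm1}=\sqrt{s+1}\pm\sqrt s$. So $\nu\xi^{-1/2}$ exceeds one, and its
sum with its inverse is $s+1-\kappa$. Therefore $\Lambda^2\xi=\nu^2$. As
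$q_l\asymp\phi^l$,
\[
\Pi_l\asymp{S_l^2V_l\over q_lT_l}
\asymp\left({\nu^2\over\phi^2\mu}\right)^{l/2}.
\]
Inserting $t\asymp\mu^{l/2}$ in (\ref{dyn}) gives (\ref{resF}) with the
exponents (\ref{expo}).

It remains to check their signs. At $s=4$ one has $\mu=\phi^4$ and
$\nu^2=\phi^6$, while
\[
{d\ln\mu\over ds}={2\over\sqrt{(2s-1)^2-4}}>
{1\over\sqrt{s(s+1)}}={d\ln\nu^2\over ds}>0 .
\]
Thus $d_w>2$ and $\zeta>0$ for all $G>0$, and Result 2 is proved.

\subsection{Other concentrations}

Consider first $c$ of bounded type. With the normalization (\ref{psi}),
define
\[
f(L)=\int_0^1\ln{Z_1([0,L))\over L}\,d\theta,\qquad
f_l=\inf_{L\ge q_l}f(L).
\]
Since $\int_0^1\ln\psi_k\,d\theta=0$ for every $k$, any interval of $L$
sites gives the same integral, and $f\ge0$ by concavity of the logarithm.

Let $l$ be odd. Cut $[0,3q_l)$ into the three intervals
$J_i=[iq_l,iq_l+q_{l-2})$, $i=0,1,2$, and the three remaining intervals.
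All six have at least $q_{l-2}\ge q_l/C$ sites. By concavity, the
logarithm of the mean of $\psi$ over $[0,3q_l)$ is at least the
length-weighted average of the logarithms of the six partial means. We
show that this inequality has a definite gap for a fixed proportion of
phases.

For $0\le\theta<\delta_{l+1}$ the lattice agrees with that of phase zero
on $1\le k\le q_{l+2}-2$, so (\ref{floquet}) still holds. Shifting by $j$
sites and using $q_{l-2}+q_{l-3}\le q_{l+1}-q_l$, we obtain
\[
Z_1(J_0)+Z_1(J_2)=x_lZ_1(J_1)\quad\mbox{for}\quad
\theta\in jc+[0,\delta_{l+1}),\quad0\le j<q_{l-3}.
\]
These arcs are disjoint and have total length at least $1/C$. On them,
by (\ref{hyper}), two of the six means differ by a factor greater than
$\kappa/2>1$. Strict concavity then gives a gap of at least $1/C$. After
integration over $\theta$, $f(3q_l)\ge f_{l-2}+2\eta$ for a fixed
$\eta>0$.

Tiling a longer interval by intervals of length $3q_l$ and discarding the
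remainder gives $f(L)\ge f(3q_l)+\ln(1-3q_l/L)$. So
$f_{l+N}\ge f_{l-2}+\eta$ for a fixed even $N$, and $f_l$ grows at least
linearly in $l$. On $[0,q_l)$, the mean of $\psi^2$ is at least the
squared mean of $\psi$, and the mean of $\psi^{-2}$ is at least its
geometric mean. Taking logarithms and integrating over $\theta$,
\[
\ln(T_l/q_l^2)\ge2f(q_l)-C\ge l/C-C .
\]
On the other hand, $\ln T_l\le Cl$ by (\ref{doubling}), and
$\ln q_l\asymp l$. Result 3(b) now follows from (\ref{dyn}).

Consider next an arbitrary irrational $c$; constants again depend only
on $G$. Let $t\le\Omega_l$. Since $T_l\ge\Omega_l^2$, Eq.~(\ref{tail})
with $\varepsilon=1/\Omega_l$ gives
\[
{\bf P}_{k_0}(|X_t-k_0|>2iq_l)\le e\,(C/\Omega_l)^i .
\]
Let $\psi^*$ be the maximum of $\psi$ on $[k_0,k_0+q_l)$. By (\ref{DK}),
for $|k-k_0|\le2(i+1)q_l$,
\[
\psi^*/(C^{i+1}\Omega_l)\le\psi_k\le C^{i+1}\psi^* .
\]
Once $\Omega_l$ is large enough, it follows that
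${\bf E}_{k_0}[1/\psi_{X_t}]\ge1/(C\psi^*)$, and (\ref{doob}) gives
\begin{equation}
\sigma^2(t)\le4q_l^2+q_l^2\sum_{i\ge1}(i+1)^2C^{i+1}\Omega_l^{1-i}
\le Cq_l^2\qquad(t\le\Omega_l).
\label{confine}
\end{equation}

To bound $\Omega_l$ from below, let $l$ be odd, $\theta=0$ and
$m=\lfloor(a_{l+1}-1)/2\rfloor$. By (\ref{hyper}),
${\rm tr}\,M_l^m\ge\rho^m$. Apply (\ref{floquet}) at the site $k$ where
$\psi$ is largest in the block $[mq_l,(m+1)q_l)$. Both sites $k\pm mq_l$
lie in $[0,q_{l+1})$, and at one of them $\psi$ is at least
$\rho^m\psi_k/2$. Dividing by the minimum of $\psi$ on the block, we find
\[
\Omega_{l+1}\ge\rho^{a_{l+1}/2}\,\Omega_l/C\qquad(l\mbox{ odd}).
\]

For almost every $c$, $l^{-1}\ln q_l$ has a finite limit, by L\'evy's
theorem. Also $N^{-1}\sum_{j\le N}a_{2j}\to\infty$ almost everywhere,
because the square of the Gauss map is ergodic and $a_2$ has infinite
mean.\cite{Khinchin} For such $c$ we conclude that
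$\ln q_l/\ln\Omega_{l-1}\to0$. Choosing $l$ with
$\Omega_{l-1}<t\le\Omega_l$ in (\ref{confine}) proves Result 3(c).

\section{Conclusions}

The two lattices of Ref.~\onlinecite{DMS} belong to different long-time
classes. The TML has the exponents of a periodic lattice, but it is not
equivalent to the alternating one. Its decay rate is
$1+G/2-\sqrt{1+G^2/4}$, whereas a two-site calculation gives the larger
rate $2+G/2-\sqrt{4+G^2/4}$ for $ABAB\ldots$. At $G=0.2$, the value used
in that work, these are $0.0950$ and $0.0975$, to be compared with
$cG=0.1$. Self-similarity plays no role here, since Result 1 holds for
any ordering of the two octets.

The FL, by contrast, has anomalous exponents at every trapping rate.
Expanding (\ref{expo}) for weak traps,
\[
d_w=2+{G^2\over15\sqrt5\,\ln\phi}+O(G^4),\qquad
\zeta={G^2\over120\sqrt5\,\ln\phi}+O(G^4).
\]
At $G=0.2$ this gives $d_w\approx2.0025$ and $\zeta\approx3\times10^{-4}$,
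which explains why the simulations looked periodic. Stronger traps make
the effect appreciable: at $G=\sqrt6$, where $s=5$, the formulas give
$d_w\approx2.27$ and $\zeta\approx0.027$. The spreading of the survivors
is thus a better probe of Fibonacci order than the decay curve. We have
determined the Fibonacci laws up to bounded factors, and have not decided
whether those factors oscillate in $\ln t$.

More generally, bounded fluctuations of the number of traps do not ensure
normal diffusion. All the aperiodic lattices treated here have such
fluctuations, yet their spreading is normal, slower by a power, or slower
than any power. The survivors move in the landscape $-2\ln\psi_k$, and it
is the roughness of this landscape that matters. It is bounded in the
TML. In a Sturmian lattice the break of the circle map makes it unbounded,
to a degree set by the continued fraction of the concentration.

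\end{document}
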